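# Isomorphisms of reduced products without the Continuum Hypothesis: the exact assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghasemi deduced from his metric Feferman–Vaught theorem that, under the Continuum Hypothesis (CH), elementarily equivalent structures have isomorphic reduced powers and certain matrix coronas are nontrivially isomorphic. We determine exactly what the first conclusion requires. For structures of density at most $\aleph_1$, it is equivalent to $\operatorname{cof}(\mathcal N)=\aleph_1$, already for C\*-algebras. For separable structures, it is equivalent to a weaker combinatorial principle, which we prove consistent with Martin's Axiom and arbitrarily large continuum. Under this principle we classify the coronas $\prod M_{g(n)}/\bigoplus M_{g(n)}$. We also show that Ghasemi's independence result persists with arbitrarily large continuum.

## 1. Introduction

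A *structure* is a bounded metric structure in a countable language [BBHU]. Classical structures carry the discrete metric, and C\*-algebras are treated through their unit balls. "Almost all" means all but finitely many.

We write $A^\infty=A^\omega/\mathrm{Fin}$ for the reduced power. For a C\*-algebra this is $\ell_\infty(A)/c_0(A)$. The compact operators on $\ell_2$ are denoted by $\mathcal K$. For a sequence $g$ of positive integers, put
$$\mathcal Q_g=\prod_n M_{g(n)}(\mathbb C)\Big/\bigoplus_n M_{g(n)}(\mathbb C).$$

As usual, $\mathfrak d$ is the dominating number, and $\mathcal M,\mathcal N$ are the meager and null ideals. We have
$$\aleph_1\le\mathfrak d\le\operatorname{cof}(\mathcal M)\le\operatorname{cof}(\mathcal N)\le\mathfrak c.$$
Countable support products of Sacks forcing over a model of CH give $\operatorname{cof}(\mathcal N)=\aleph_1$ with $\mathfrak c$ arbitrarily large [Ba, Bl].

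### Previous results

Combining his Feferman–Vaught theorem with the countable saturation theorem of [FS1], Ghasemi [Gh1] proved the following under CH.

* Elementarily equivalent separable structures have isomorphic reduced powers. The same proof works for density at most $\aleph_1$.
* There is an increasing sequence such that $\mathcal Q_g\cong\mathcal Q_h$ for any two of its subsequences $g,h$ [Gh1, Theorem 1.2].

Consistently, such $\mathcal Q_g$ and $\mathcal Q_h$ are isomorphic only if the ranges of $g$ and $h$ agree modulo finite sets. This was proved using a measurable cardinal in [Gh2], and it follows from the Open Colouring Axiom together with Martin's Axiom (MA) [MV]. Further independence results of this kind appear in [DFV1, AFT]. Classical reduced products with stable theory are $\mathfrak c$-saturated in ZFC, but unstable ones are never $\aleph_2$-saturated [DFV2]. Thus the saturation proof does not extend beyond CH.

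For ultrapowers on $\omega$, Golshani and Shelah showed that Keisler's isomorphism theorem for structures of size at most $\mathfrak c$ is equivalent to CH. They also showed that versions for size at most $\aleph_1$ are consistent with $\neg$CH [GS1, GS2]. Shelah [Sh] and Goto [Go] found necessary conditions. For example, the countable version implies $\operatorname{cov}(\mathcal N)\le\mathfrak d$.

Nontrivial automorphisms of the particular structure $\mathcal P(\omega)/\mathrm{Fin}$ are known in many models of $\neg$CH [SS, BD1, BD2], including a model of MA [Ve].

### New results

Call sequences $(A_n),(B_n)$ in the same language *asymptotically equivalent* if $\varphi^{A_n}-\varphi^{B_n}\to0$ for every sentence $\varphi$. Call an isomorphism $\Phi:\prod A_n/\mathrm{Fin}\to\prod B_n/\mathrm{Fin}$ *fibrewise elementary* if
$$\varphi^{A_n}(\bar a(n))-\varphi^{B_n}(\bar b(n))\longrightarrow0\tag{1}$$
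for every formula $\varphi$ whenever $\Phi[\bar a]=[\bar b]$.

By (1) for atomic formulas, such a map induces isomorphisms of the reduced products over *every* proper ideal containing $\mathrm{Fin}$. In particular, it induces isomorphisms of all nonprincipal ultraproducts.

**Theorem A.** *The following are equivalent in ZFC.*

1. $\operatorname{cof}(\mathcal N)=\aleph_1$.
2. *Any two asymptotically equivalent sequences of structures of density at most $\aleph_1$ admit a fibrewise elementary isomorphism.*
3. *$A^\infty\cong B^\infty$ whenever $A\equiv B$ have density at most $\aleph_1$.*
4. *$B^\infty\cong\mathcal K^\infty$ for every C\*-algebra $B\equiv\mathcal K$ of density at most $\aleph_1$.*

For the separable case we need a definition. A *word* is a finite sequence, and $u\sqsubseteq v$ means that $u$ is an initial segment of $v$. For an infinite cardinal $\lambda$, a family $\mathcal S\subseteq(\lambda^{<\omega})^\omega$

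* has *width* $w\in\omega^\omega$ if each $s\in\mathcal S$ satisfies $|s(n)|\le w(n)$ for almost all $n$;
* is *coherent* if, for all $s,t\in\mathcal S$, the words $s(n),t(n)$ are $\sqsubseteq$-comparable for almost all $n$;
* *captures* $x\in\lambda^\omega$ if, for some $s\in\mathcal S$, the letter $x(n)$ occurs in $s(n)$ for almost all $n$.

The *coherent slalom principle* $\mathrm{CS}_\lambda$ says that some coherent family of width $n\mapsto n$ captures every $x\in\lambda^\omega$. Write CS for $\mathrm{CS}_\omega$.

**Theorem B.** *The following are equivalent in ZFC.*

1. CS.
2. *Any two asymptotically equivalent sequences of separable structures admit a fibrewise elementary isomorphism.*
3. *$A^\infty\cong B^\infty$ whenever $A\equiv B$ are separable.*

*Moreover, $\operatorname{cof}(\mathcal N)=\aleph_1$ implies CS, and CS implies $\operatorname{cof}(\mathcal N)=\mathfrak d$. In fact, there is a separable C\*-algebra $B_0\equiv\mathcal K$ such that $B_0^\infty\not\cong\mathcal K^\infty$ if $\mathfrak d<\operatorname{cof}(\mathcal N)$.*

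**Theorem C.** *If $\kappa$ is regular and uncountable and $\kappa^{<\kappa}=\kappa$, then some ccc forcing extension satisfies $\mathrm{MA}+\mathrm{CS}+\mathfrak c=\kappa$.*

The last two theorems concern [Gh1, Theorem 1.2]. Let $\Lambda(g)$ be the set of cluster points of the sequence $\operatorname{Th}(M_{g(n)})$ in the compact metrizable space of complete theories.

**Theorem D.** *Assume CS, or work in the Laver, Mathias or Miller model. Then, for all sequences $g,h$ of positive integers,*
$$\mathcal Q_g\cong\mathcal Q_h\iff\Lambda(g)=\Lambda(h).$$
*In particular, Ghasemi's subsequence theorem holds. Furthermore, every strictly increasing $g$ has $\mathfrak c$ pairwise almost disjoint subsequences $h$ with $\mathcal Q_h\cong\mathcal Q_g$.*

By Theorems C and D, $\mathrm{MA}+\neg\mathrm{CH}$ does not imply rigidity of these coronas.

**Theorem E.** *Suppose $V\models\mathrm{CH}$ and $\kappa=\kappa^{\aleph_0}\ge\aleph_2$. There is a cardinal-preserving extension with $\mathfrak c=\kappa$ and $\operatorname{cof}(\mathcal M)=\aleph_1$ in which:*

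1. *for strictly increasing $g,h\in V$, we have $\mathcal Q_g\cong\mathcal Q_h$ only if their ranges agree modulo finite sets;*
2. *every strictly increasing sequence, old or new, has subsequences $g,h$ with $\mathcal Q_g\not\cong\mathcal Q_h$.*

So $\operatorname{cof}(\mathcal N)$ cannot be replaced by $\operatorname{cof}(\mathcal M)$, even for matrix algebras. Comparing this model with the Sacks product shows that Ghasemi's independence result holds with $\mathfrak c=\kappa$ on both sides, without large cardinals. We do not determine the exact strength of the statement about matrix algebras alone.

**Sources of ideas.** Building maps in $\omega_1$ steps from small cardinal invariants follows [SS], and coordinatewise Ehrenfeucht–Fraïssé games occur in [GS2]. Section 3 adapts the covering arguments of [Sh, Go]. Adding a generic chain along a ccc iteration goes back to Laver [La]. Substituting ground model reals into a Silver-type generic is used in [FS2, Gh2].

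## 2. Constructing isomorphisms

A *slalom of width $w$* is a sequence of sets $S(n)$ with $|S(n)|\le w(n)$. It captures $x$ if $x(n)\in S(n)$ for almost all $n$. We use Bartoszyński's theorem ([BJ, §2.3], [Bl, §5]):

> If $w(n)\to\infty$, the least number of slaloms of width $w$ needed to capture all of $\omega^\omega$ is $\operatorname{cof}(\mathcal N)$.

For arbitrary $w\in\omega^\omega$, it follows that at least $\operatorname{cof}(\mathcal N)$ slaloms are needed.

**Lemma 2.1.** *If a coherent family of some width $w$ captures all of $\lambda^\omega$, then there is such a family of width $r$ for every $r$ tending to infinity.*

*Proof.* Choose $k(n)\to\infty$ so slowly that $w(k(n))\le r(n)$ for almost all $n$. Each set $I_l=\{n:k(n)=l\}$ is finite. Choose maps $c_n:\lambda\to\lambda$ such that $(c_n)_{n\in I_l}:\lambda\to\lambda^{I_l}$ is onto for every $l$.

Replace each member $s$ of the family by $s'(n)=c_n\circ s(k(n))$. The new family is coherent and has width $r$. Given $x$, choose $y$ with $c_n(y(k(n)))=x(n)$ for all $n$. If $s$ captures $y$, then $s'$ captures $x$. ∎

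Write $s\sqsubseteq^*t$ if $s(n)\sqsubseteq t(n)$ for almost all $n$.

**Lemma 2.2.** *$\operatorname{cof}(\mathcal N)=\aleph_1$ implies $\mathrm{CS}_\lambda$ for $\lambda\in\{\omega,\omega_1\}$.*

*Proof.* Since $\omega_1^\omega=\bigcup_{\gamma<\omega_1}\gamma^\omega$, there are slaloms $S_\alpha$, $\alpha<\omega_1$, of width $\lfloor\sqrt n\rfloor$ capturing all of $\lambda^\omega$. We construct a $\sqsubseteq^*$-increasing sequence $(s_\alpha)_{\alpha<\omega_1}$ such that $|s_\alpha(n)|=o(n)$ and $s_\alpha(n)$ contains every letter of $S_\alpha(n)$. This suffices.

At stage $\alpha$, it is enough to find an upper bound $t$ of the earlier terms with $|t(n)|=o(n)$. We then append a listing of $S_\alpha(n)$ to $t(n)$.

Only limit stages need an argument. Take an increasing sequence $(\alpha_k)$ cofinal in $\alpha$. Choose $n_0<n_1<\cdots$ such that, for $n\ge n_k$,
$$s_{\alpha_0}(n)\sqsubseteq\dots\sqsubseteq s_{\alpha_k}(n),\qquad |s_{\alpha_k}(n)|\le n/(k+1).$$
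Put $t(n)=s_{\alpha_k}(n)$ for $n_k\le n<n_{k+1}$, and $t(n)=\emptyset$ for $n<n_0$. ∎

Fix a uniformly dense sequence $(\varphi_j)$ of $[0,1]$-valued formulas [BBHU, §6]. The game $G_r(A,B)$ has $r$ rounds. In each round, player I chooses a point of one structure and player II chooses a point of the other. This produces pairs $(a_i,b_i)$, $i<r$. Player II wins if
$$|\varphi_j^A(a_{i_1},\dots,a_{i_m})-\varphi_j^B(b_{i_1},\dots,b_{i_m})|\le\frac1{r+1}$$
for all $j<r$ and all $i_1,\dots,i_m<r$. The next lemma is standard.

**Lemma 2.3.** *If $(A_n),(B_n)$ are asymptotically equivalent and $r$ is fixed, then II has a winning strategy in $G_r(A_n,B_n)$ for almost all $n$.*

*Proof.* Let $\Delta$ be a finite set of formulas in variables $\bar x,y$, and let $\varepsilon>0$. Let $\Delta'$ consist of the formulas
$$\inf_y\max_{\varphi\in\Delta}|\varphi(\bar x,y)-v_\varphi|,$$
where $v$ ranges over a finite $\varepsilon/4$-net of $[0,1]^\Delta$.

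Suppose $\bar a,\bar b$ agree within $\varepsilon/4$ on $\Delta'$. Given $a$, choose $v$ within $\varepsilon/4$ of the values of $\Delta$ at $(\bar a,a)$. Then some $(\bar b,b)$ has values within $3\varepsilon/4$ of $v$. Hence $(\bar a,a)$ and $(\bar b,b)$ agree within $\varepsilon$ on $\Delta$. The same holds with the sides reversed.

Apply this reduction $r$ times, starting from the winning condition. It shows that II wins whenever the two structures agree closely enough on a certain finite set of sentences. ∎

**Proposition 2.4.** *Under $\mathrm{CS}_\lambda$, asymptotically equivalent sequences of structures of density at most $\lambda$ admit a fibrewise elementary isomorphism.*

*Proof.* By Lemma 2.3, choose $r(n)\to\infty$ and winning strategies for II in $G_{r(n)}(A_n,B_n)$. By Lemma 2.1, take a coherent family $\mathcal S$ of width $r$ capturing $\lambda^\omega$. After finite modifications, $|s(n)|\le r(n)$ for all $s\in\mathcal S$ and all $n$. Fix maps $e_n:\lambda\to A_n\sqcup B_n$ whose ranges are dense in both parts.

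For $s\in\mathcal S$, let I play the word $e_n\circ s(n)$ against the $n$th strategy. Let $P_n^s\subseteq A_n\times B_n$ be the set of pairs produced. Call $(a,b)\in\prod A_n\times\prod B_n$ *matched* if, for some $s$, we have $(a(n),b(n))\in P_n^s$ for almost all $n$.

Consider finitely many matched pairs, with witnesses $s_1,\dots,s_m$. For almost all $n$, the words $s_i(n)$ are initial segments of the longest one among them. The corresponding pairs therefore occur in a single play following the $n$th strategy. Thus (1) holds for matched tuples and each $\varphi_j$. By density it holds for every formula.

Given $a\in\prod A_n$, choose $x(n)$ with $e_n(x(n))\in A_n$ and $d(e_n(x(n)),a(n))\to0$. Since $\mathcal S$ captures $x$, some representative of $[a]$ belongs to a matched pair. The same is true on the other side.

Apply (1) to atomic formulas, including $d(x,y)$. It shows that $[a]\mapsto[b]$, for matched $(a,b)$, is a well-defined surjective isomorphism. By uniform continuity of formulas, (1) holds for all representatives. ∎

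This proves (1)⇒(2) in Theorems A and B. The implications (2)⇒(3) in both theorems, and (3)⇒(4) in Theorem A, are immediate.

**Remark 2.5.** For compact structures, the following hypothesis suffices in Proposition 2.4:

> For every $b\in\omega^\omega$, some $\aleph_1$ slaloms of width $\lfloor\sqrt n\rfloor$ capture all $x\le b$.

Indeed, take $\lambda=\omega$ and choose $b(n)$ so that $e_n(0),\dots,e_n(b(n))$ form a $1/(n+1)$-net in both structures. The proof then only needs to capture functions $x\le b$. In Lemma 2.1, these have codes $y$ below a single function $b'$. The recursion of Lemma 2.2 gives a coherent family capturing all $y\le b'$.

The hypothesis holds in the Laver, Mathias and Miller models. There, each $b$ belongs to an intermediate model of CH over which the final model has the Laver property [BJ, Chapters 6–7].

## 3. The converses

### Theorem B, (3)⇒(1)

Let $T$ be the discrete structure $\omega^{<\omega}$ with concatenation and the following relations:

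* $P(x)$: $x$ has length one;
* $E(x,s)$: $x$ has length one and its letter occurs in $s$;
* $C(s,t)$: $s$ and $t$ are $\sqsubseteq$-comparable;
* $L(s,t)$: $|s|\le|t|$.

By compactness, take a countable $T'\succ T$ containing an element $w$ with $L(s,w)$ for all $s\in T$. Enumerate $P^{T'}$ as $(x_i)$, and put $t_m=x_0{}^\frown\cdots{}^\frown x_m$. By elementarity, $C(t_m,t_{m'})$ and $L(t_m,w)$ always hold, and $E(x_i,t_m)$ holds for $i\le m$.

In $(T')^\infty$, consider the set
$$\{[(t_{f(n)})_n]:f\in\omega^\omega\}.$$
Its members are pairwise $C$-related and have a common $L$-upper bound. Every element satisfying $P$ is $E$-related to one of them.

An isomorphism $(T')^\infty\cong T^\infty$ gives a subset of $T^\infty$ with the same properties. Its representatives form a coherent family of some width capturing $\omega^\omega$. Lemma 2.1 gives CS. ∎

### A covering invariant for C\*-algebras

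A projection $p$ in a C\*-algebra $C$ is *abelian* if $pCp$ is commutative. Given a projection $w\in C$, say that a contraction $v$ *covers* $p$ if $vwv^*p=p$. Let $\nu(C,w)$ be the least number of contractions needed to cover all abelian projections, or $\infty$ if this is impossible. Isomorphisms preserve this invariant.

**Lemma 3.1.** *$\nu(\mathcal K^\infty,w)\ge\operatorname{cof}(\mathcal N)$ for every projection $w\in\mathcal K^\infty$.*

*Proof.* Let $(e_i)$ be the standard rank-one projections. Lift $w$ to projections $w(n)$, which have finite rank. Given a contraction $v$, lift it to contractions $v(n)$ and put $t(n)=v(n)w(n)v(n)^*$. Then
$$\sum_i\|t(n)e_i\|^2\le\operatorname{rank}w(n).$$
So $S_v(n)=\{i:\|t(n)e_i\|\ge1/2\}$ defines a slalom of width $4\operatorname{rank}w(n)$.

For each $x\in\omega^\omega$, the projection $[(e_{x(n)})_n]$ is abelian. If $v$ covers it, then $S_v$ captures $x$. Bartoszyński's theorem finishes the proof. ∎

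**Lemma 3.2.** *There are $\mathcal K\prec B_0\prec B_1$, with $B_0$ separable and $B_1$ of density at most $\aleph_1$, and a projection $w\in B_0$, such that*
$$\nu(B_0^\infty,w)\le\mathfrak d,\qquad \nu(B_1^\infty,w)\le\aleph_1.$$

*Proof.* With all variables ranging over contractions, put
$$\theta(x)=\|x-x^*\|+\|x-x^2\|+\sup_{y,z}\|[xyx,xzx]\|.$$
For every $\varepsilon>0$ there is $\delta>0$ such that, in any C\*-algebra, $\theta(x)<\delta$ implies that $x$ is within $\varepsilon$ of an abelian projection. Indeed, functional calculus gives a nearby projection $p$ with $\theta(p)<1$. By Kaplansky's theorem, a noncommutative C\*-algebra contains a norm-one element $y$ with $y^2=0$, and then $\|[y,y^*]\|=1$. So $p$ is abelian.

An abelian projection in $C^\infty$ has a representative with $\theta(x(n))\to0$. It can therefore be represented by a sequence of abelian projections of $C$.

Let $q_m=e_0+\dots+e_{m-1}$. Any $m$ abelian projections in $\mathcal K$ lie under a projection of rank $m$. Hence $\mathcal K$ satisfies
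$$\max_{i<m}\theta(x_i)<\delta\ \Longrightarrow\ \inf_v\max_{i<m}\|vq_mv^*x_i-x_i\|\le\varepsilon.$$
This is a condition of continuous logic with parameter $q_m$, so it holds in every elementary extension.

Choose a separable $B_0\succ\mathcal K$ containing a projection $w$ above all the $q_m$. Such a projection exists in an ultrapower of $\mathcal K$. Let $C\succeq B_0$ be separable, and let $(p_i)$ be dense in its abelian projections. Since $(vq_m)w(vq_m)^*=vq_mv^*$, there are contractions $v_m\in C$ with
$$\|v_mwv_m^*p_i-p_i\|<\frac1{m+1}\qquad(i<m).\tag{2}$$

First take $C=B_0$. Every abelian projection of $B_0^\infty$ has the form $[(p_{x(n)})_n]$. By (2), it is covered by $[(v_{f(n)})_n]$ whenever $f(n)>\max(n,x(n))$ for almost all $n$. This proves the first inequality.

For general $C$, the element $[(v_m)_m]$ of a nonprincipal ultrapower covers every abelian projection of $C$. Using Löwenheim–Skolem, build an elementary chain $(C_\alpha)_{\alpha<\omega_1}$ of separable algebras with $C_0=B_0$, such that one contraction $u_\alpha\in C_{\alpha+1}$ covers all abelian projections of $C_\alpha$.

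Let $B_1$ be the union. Every sequence in $B_1$ lies in some $C_\alpha$. Thus the constant sequences $u_\alpha$ witness the second inequality. ∎

By the two lemmas, $B_1^\infty\cong\mathcal K^\infty$ implies $\operatorname{cof}(\mathcal N)=\aleph_1$, and $B_0^\infty\cong\mathcal K^\infty$ implies $\operatorname{cof}(\mathcal N)=\mathfrak d$. This completes the proofs of Theorems A and B.

## 4. Martin's Axiom: proof of Theorem C

We define a finite support iteration $(\mathbb P_\alpha,\dot{\mathbb Q}_\alpha)_{\alpha<\kappa}$. At odd stages, use the usual bookkeeping for MA with ccc posets of size less than $\kappa$. At even stages, including limits, we add a $\sqsubseteq^*$-increasing sequence of functions $s_\alpha\in(\omega^{<\omega})^\omega$ with $|s_\alpha(n)|=o(n)$. Stage $0$ is trivial, with $s_0(n)=\emptyset$.

At an even stage $\alpha>0$, bookkeeping supplies $x_\alpha\in\omega^\omega$ in the current model. Apart from a formal largest element, $\mathbb Q_\alpha$ consists of triples $(\sigma,\beta,\varepsilon)$. Here the *stem* $\sigma$ is a finite sequence of words, the *pointer* $\beta<\alpha$ is even, $\varepsilon>0$ is rational, and
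$$|s_\beta(n)|+1\le\varepsilon n\qquad(n\ge|\sigma|).\tag{3}$$
We put $(\sigma',\beta',\varepsilon')\le(\sigma,\beta,\varepsilon)$ if:

* **(a)** $\sigma'$ extends $\sigma$ and $\varepsilon'\le\varepsilon$;
* **(b)** $s_\beta(n)\sqsubseteq s_{\beta'}(n)$ for all $n\ge|\sigma'|$;
* **(c)** for $|\sigma|\le n<|\sigma'|$, the word $\sigma'(n)$ extends $s_\beta(n)$, contains $x_\alpha(n)$, and has length at most $\varepsilon n$.

This relation is transitive. A stem can be lengthened arbitrarily using the words $s_\beta(n)^\frown x_\alpha(n)$. After sufficient lengthening, the pointer can be raised to any larger even ordinal below $\alpha$, and $\varepsilon$ can be lowered to any smaller positive rational.

Consequently, the union $s_\alpha$ of the generic stems is a $\sqsubseteq^*$-upper bound of the earlier terms, satisfies $|s_\alpha(n)|=o(n)$, and captures $x_\alpha$. The condition $(\sigma,\beta,\varepsilon)$ forces
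$$s_\beta(n)\sqsubseteq s_\alpha(n),\qquad|s_\alpha(n)|\le\varepsilon n\qquad(n\ge|\sigma|).\tag{4}$$

All iterands have size less than $\kappa$. If the iteration is ccc, standard bookkeeping gives $\mathrm{MA}+\mathfrak c=\kappa$ and makes every real of the final model equal to some $x_\alpha$. The $s_\alpha$ then witness CS. It remains to prove the following.

**Lemma 4.1.** *If $\alpha>0$ is even and $\mathbb P_\alpha$ is ccc, then $\mathbb P_{\alpha+1}$ is ccc.*

*Proof.* Only countably many conditions have a given pointer. If $\operatorname{cf}(\alpha)\ne\omega_1$, any $\aleph_1$ conditions of $\mathbb Q_\alpha$ can be extended to have the same pointer. Then two of them are compatible.

Assume $\operatorname{cf}(\alpha)=\omega_1$. Fix a continuous increasing sequence $(\delta_\xi)_{\xi<\omega_1}$ of nonzero limit ordinals cofinal in $\alpha$. Let conditions $p_\xi\in\mathbb P_{\alpha+1}$ be given, indexed by the countable limit ordinals. We find two that are compatible.

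*Step 1: follow the pointers.* We strengthen $p_\xi$ to obtain even ordinals
$$\alpha=\gamma_0>\gamma_1>\dots>\gamma_k\ge\delta_\xi>\gamma_{k+1},$$
with $\gamma_{k+1}\in\{\delta_\zeta:\zeta<\xi\}$, and with the following properties. For $i\le k$, the restriction $p_\xi{\restriction}\gamma_i$ decides $p_\xi(\gamma_i)$ to be $(\sigma_i,\gamma_{i+1},\varepsilon_i)$. The lengths $m_i=|\sigma_i|$ are nondecreasing, and the $\varepsilon_i$ are nonincreasing. Finally, $p_\xi{\restriction}\gamma_i$ forces
$$|s_{\gamma_{i+1}}(n)|+2i+1\le\varepsilon_i n/2\qquad(n\ge m_i).\tag{5}$$

To do this, work downwards. At $\gamma_i$, make the coordinate nontrivial and decide its pointer. If the pointer is below $\delta_\xi$, raise it to some $\delta_\zeta$ with $\zeta<\xi$. Lower the rational and lengthen the stem as required. Then strengthen below $\gamma_i$ to decide the resulting triple. Later steps only strengthen lower coordinates. The process stops because the ordinals decrease.

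*Step 2: thin out.* By Fodor's lemma and counting, there is an uncountable set of indices on which:

* $k$, all the $\sigma_i$ and $\varepsilon_i$, and $\beta=\gamma_{k+1}$ are constant;
* $\operatorname{supp}(p_\xi)\cap\delta_\xi\subseteq\delta$ for a fixed $\delta$ below all these $\delta_\xi$;
* $\operatorname{supp}(p_\xi)\cap\alpha\subseteq\delta_\eta$ whenever $\xi<\eta$.

Since $\mathbb P_\delta$ is ccc, choose $\xi<\eta$ in this set such that $p_\xi{\restriction}\delta$ and $p_\eta{\restriction}\delta$ have a common extension. Adjoin to it the disjointly supported parts of $p_\xi,p_\eta$ in $[\delta,\alpha)$. This gives a common extension $q$ of $p_\xi{\restriction}\alpha$ and $p_\eta{\restriction}\alpha$.

*Step 3: merge the two chains.* List
$$\beta<\gamma_k^\xi<\dots<\gamma_1^\xi<\gamma_k^\eta<\dots<\gamma_1^\eta<\alpha$$
as $\rho_0<\rho_1<\dots<\rho_{2k+1}$, and put $M=m_k$. For $\zeta\in\{\xi,\eta\}$ and $j\le k$, call $\gamma_j^\zeta$ *active at $n$* if $m_j\le n$.

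For $\rho_l=\gamma_j^\zeta$ with $l\ge1$, define a $\mathbb P_{\rho_l}$-name $\tau_l$ for a stem of length $M$ extending $\sigma_j$. If $m_j\le n<M$, let $i$ satisfy $m_i\le n<m_{i+1}$, and put
$$\tau_l(n)=\sigma_{i+1}(n)^\frown\big\langle x_{\rho_t}(n):1\le t\le l,\ \rho_t\text{ active at }n\big\rangle.$$
At coordinate $\rho_l$ of $q$, now put
$$(\tau_l,\rho_{l-1},\varepsilon'_l),\qquad\text{where }\varepsilon'_l=\varepsilon_k/2+l/M.$$
We check by induction on $l$ that the part already constructed forces this triple to be a condition extending $(\sigma_j,\gamma_{j+1}^\zeta,\varepsilon_j)$.

*Requirement (3).* For $n\ge M$ we have $|s_{\rho_{l-1}}(n)|\le\varepsilon'_{l-1}n$. This follows from (5) if $l=1$ and from (4) otherwise. Since $1\le n/M$, (3) follows.

*Requirement (a).* By (5), $(2k+1)/M\le\varepsilon_k/2$. Hence $\varepsilon'_l\le\varepsilon_k\le\varepsilon_j$.

*Requirement (b).* By (4), $s_{\rho_0}(n)\sqsubseteq\dots\sqsubseteq s_{\rho_{l-1}}(n)$ for $n\ge M$. The old pointer is one of $\rho_0,\dots,\rho_{l-1}$.

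*Requirement (c).* Let $m_i\le n<m_{i+1}$, where $j\le i<k$. If $j=i$, the word at the old pointer is $\sigma_{i+1}(n)$. If $j<i$, it is $\tau_t(n)$ for an active $\rho_t<\rho_l$. In both cases it is an initial segment of $\tau_l(n)$. The last letter of $\tau_l(n)$ is $x_{\rho_l}(n)$. Exactly $2i+1$ coordinates are active at $n$, so (5) gives
$$|\tau_l(n)|\le|\sigma_{i+1}(n)|+2i+1\le\varepsilon_in\le\varepsilon_jn.$$

At the last coordinate $\alpha=\gamma_0^\xi=\gamma_0^\eta$, this verification applies to both values of $\zeta$. We have obtained a common extension of $p_\xi$ and $p_\eta$. ∎

## 5. Matrix coronas: proof of Theorem D

For a matrix $a$, averaging over the unitary group gives
$$\operatorname{dist}(a,\mathbb C1)\le\sup_u\|uau^*-a\|.$$
Thus the centre of $\mathcal Q_g$ is $\ell_\infty/c_0$. Its maximal ideals correspond to the nonprincipal ultrafilters $\mathcal U$. The quotient of $\mathcal Q_g$ by the closed ideal generated by such a maximal ideal is the norm ultraproduct $\prod_{\mathcal U}M_{g(n)}$. By Łoś's theorem, the theories of these quotients form exactly $\Lambda(g)$. So $\Lambda(g)$ is an isomorphism invariant in ZFC.

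For the converse we use von Neumann's lemma [Ha]: if two sequences $(a_n),(b_n)$ in a compact metric space have the same cluster points, then $d(a_n,b_{\pi(n)})\to0$ for some permutation $\pi$. If $\Lambda(g)=\Lambda(h)$, a permutation of $h$ therefore makes the two sequences of matrix algebras asymptotically equivalent. Now apply Proposition 2.4 or Remark 2.5.

By compactness, the theories of $M_{k(n)}$ converge along some strictly increasing sequence $k$. All subsequences of $k$ then have the same $\Lambda$, which gives Ghasemi's subsequence theorem. Any two of these subsequences give asymptotically equivalent sequences of algebras. Hence the conclusion holds over every proper ideal containing $\mathrm{Fin}$, whereas [Gh1] obtains it for layered ideals.

Finally, let $g$ be strictly increasing. Choose disjoint nonempty finite sets $F_i$ such that every point of $\Lambda(g)$ is within $1/(i+1)$ of $\operatorname{Th}(M_{g(n)})$ for some $n\in F_i$. For each infinite $X\subseteq\omega$, the subsequence indexed by $\bigcup_{i\in X}F_i$ has the same $\Lambda$ as $g$. Let $X$ range over an almost disjoint family of size $\mathfrak c$. ∎

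## 6. Non-isomorphism: proof of Theorem E

Let $D_l=\prod_{k=1}^l\{0,\dots,k\}$, a finite lattice. The forcing $\mathbb S$ consists of the countable partial functions $p$ on $\kappa\times\omega$ such that $p(\xi,l)\in D_l$ and, for each $\xi$, infinitely many values $p(\xi,l)$ are undefined. It is ordered by extension. This is a countable support product of a version of Miller's infinitely equal forcing [Mi].

By CH and the $\Delta$-system lemma, $\mathbb S$ is $\aleph_2$-cc. Let $G$ be generic and put $z=\bigcup G$.

**Lemma 6.1.** *Let $\dot y$ name a function from $\omega$ to $V$.*

1. *For densely many $p$ there are functions $(F_m)\in V$, each depending on finitely many coordinates, such that $p\Vdash\forall m\ \dot y(m)=F_m(\dot z)$.*
2. *The function $\dot y$ is forced to agree infinitely often with a function in $V$.*

*Proof.* Build decreasing conditions $p_m$ and increasing finite sets $u_m\subseteq\kappa\times\omega$ of positions that will remain undefined. Use bookkeeping so that $\bigcup u_m$ contains infinitely many positions over every $\xi$ mentioned by some $p_m$. Then $\bigcup p_m$ is a condition.

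At step $m$, treat the finitely many assignments $\sigma$ on $u_m$ in turn. Adjoin $\sigma$ to the current condition, extend to decide a value of $\dot y$, and remove $\sigma$ again.

For (1), always decide $\dot y(m)$. For (2), use a fresh argument of $\dot y$ for each pair $(m,\sigma)$, and record the decided values in a ground model function. Each step then forces one new agreement. ∎

Part (1) and the chain condition imply that cardinals are preserved and that every function in $\omega^\omega$ is bounded by one in $V$. The $\kappa$ generic reals are distinct, and (1) gives $\mathfrak c\le(\kappa^{\aleph_0})^V$. Thus $\mathfrak c=\kappa$.

We also have:

> **(∗)** If $X$ is a countable product of nonempty finite sets, coded in $V$, then $X\cap V$ is nonmeager in $X$.

Indeed, every comeager set contains all points agreeing with some fixed $y\in X$ on infinitely many intervals of some fixed interval partition [Bl, §5]. By bounding, we may take the partition in $V$. Apply Lemma 6.1(2) to the sequence of restrictions of $y$ to its intervals.

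It follows that $\operatorname{cof}(\mathcal M)=\max(\mathfrak d,\operatorname{non}(\mathcal M))=\aleph_1$; see [Bl, §5] for this identity.

**Proposition 6.2.** *In $V[G]$, suppose that $S\subseteq\omega$ belongs to $V$, that $g(n)\in S$ infinitely often, and that $h(m)\in S$ only finitely often. Then $\mathcal Q_g\not\cong\mathcal Q_h$.*

*Proof.* Suppose there is an isomorphism. By cutting with a central projection and discarding finitely many terms, we may assume that all values of $g$ lie in $S$ and no value of $h$ does.

Ranks identify the Murray–von Neumann classes of projections in $\mathcal Q_g$ with the lattice
$$L_g=\prod_n\{0,\dots,g(n)\}\big/\mathrm{Fin}.$$
We obtain a lattice isomorphism $j:L_g\to L_h$. It preserves sums when they are defined, and it preserves classes of central projections. It also preserves the constant sequence $\mathbf1$, which is the largest class of an abelian projection.

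Fix a strictly increasing $b\in V$ with $g\le b$. Define a lattice homomorphism
$$\Theta:\prod_nD_{b(n)}\to L_h,\qquad\Theta(a)=j\big[(a(n)(g(n)))_n\big].$$
Let $p_0$ force all these assumptions. We derive a contradiction below $p_0$.

*Step 1: a continuous lifting on ground model points.* For each $a\in V$ in the domain of $\Theta$, choose a nice name $\dot y_a$ for a representative of $\Theta(a)$. By CH and the $\aleph_2$-cc, some $\xi<\kappa$ is mentioned neither in $p_0$ nor in any of these names.

Put $\dot x(n)=\dot z(\xi,b(n))$. Choose $p\le p_0$ that is defined at every $(\xi,l)$ with $l\notin\operatorname{ran}b$, and that reads a representative of $\Theta(\dot x)$ through functions $(F_m)$ as in Lemma 6.1(1). Split the infinite set $\{n:(\xi,b(n))\notin\operatorname{dom}p\}$ into two infinite sets, and call one of them $N$. Let $\top_N$ be the sequence that is maximal on $N$ and zero elsewhere.

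For $a$ supported on $N$, let $z^a$ be $z$ with its value at $(\xi,b(n))$ replaced by $a(n)$ for each $n\in N$. If $a\in V$, let $p^a$ extend $p$ by these values. Since $p^a$ forces $\dot x\wedge\top_N=a$, it forces
$$\dot y_a(m)=\min\big(F_m(\dot z^a),\dot y_{\top_N}(m)\big)\quad\text{for almost all }m.\tag{6}$$

Consider the automorphism of $\mathbb S$ that interchanges $a(n)$ and $0$ at $(\xi,b(n))$ for each $n\in N$. It takes $p^a$ to $p^0$ and preserves statement (6). Hence $p^0$ forces (6) for every $a\in V$ supported on $N$.

Work in an extension whose generic filter contains $p^0$. The right side of (6) defines a continuous function $H$ on the sequences supported on $N$. It satisfies $[H(a)]=\Theta(a)$ whenever $a\in V$.

Let
$$J=\{(n,k):n\in N,\ k\in S,\ 1\le k\le b(n)\}.$$
This is an infinite set in $V$. Write $k_i$ for the second coordinate of $i\in J$. Restrict $H$ and $\Theta$ to the sublattice $X=\prod_{i\in J}\{0,\dots,k_i\}$, setting all other entries to zero. Let $\top$ be the largest element of $X$.

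The image under $j$ of the central class $[g\cdot1_N]$ is $[h\cdot1_Y]$ for some infinite $Y$. The map $\Theta$ is invariant under finite changes, and
$$\Theta(0)=0,\qquad\Theta(\top)=[h\cdot1_Y],\qquad\Theta(c+\mathbf1)=\Theta(c)+[1_Y]\tag{7}$$
whenever $c,c+\mathbf1\in X$.

*Step 2: coordinate homomorphisms.* For each $m_0$, consider the pairs $(a,a')\in X^2$ such that, for all $m\ge m_0$,
$$\begin{aligned}H(a\wedge a')(m)&=\min(H(a)(m),H(a')(m)),\\ H(a\vee a')(m)&=\max(H(a)(m),H(a')(m)).\end{aligned}$$
These closed sets cover $X^2\cap V$. By (∗), one of them contains all pairs extending some assignments $\sigma,\sigma'$ on a finite set $I\subseteq J$.

Next, for each $m_1$, consider the assignments $t$ on $J\setminus I$ such that, for all $m\ge m_1$, the value $H(\rho\cup t)(m)$ is independent of the assignment $\rho$ on $I$. These closed sets also cover the ground model points. So one of them contains all extensions of some assignment $\tau$ on a finite set $I'\subseteq J\setminus I$.

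For assignments $t$ on $J'=J\setminus(I\cup I')$, put $H'(t)=H(\sigma\cup\tau\cup t)$. By the two preceding paragraphs, for almost all $m$ the map $t\mapsto H'(t)(m)$ is a continuous lattice homomorphism into the chain $\omega$.

Such a homomorphism depends on at most one coordinate. By continuity it depends on finitely many, so it is determined by joins of elements supported on single coordinates. Two elements supported on different coordinates have meet zero, so one of them has the same image as zero. Therefore, for almost all $m$,
$$H'(t)(m)=f_m\big(t(\pi(m))\big)$$
for some $\pi(m)\in J'$ and some $f_m:\{0,\dots,k_{\pi(m)}\}\to\omega$.

*Step 3: count ranks.* By (7), for almost all $m\in Y$,
$$f_m(0)=0,\qquad f_m(k_{\pi(m)})=h(m)>0.$$
Since $\Theta$ vanishes on finitely supported elements, $\pi$ is finite-to-one on $Y$.

Suppose that, for infinitely many $m\in Y$, there is $c_m<k_{\pi(m)}$ with $f_m(c_m+1)\ne f_m(c_m)+1$. The points $c\in\prod_{i\in J'}\{0,\dots,k_i-1\}$ satisfying $c(\pi(m))=c_m$ for infinitely many of these $m$ form a dense $G_\delta$. By (∗), one of them belongs to $V$. This contradicts the last identity in (7).

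Thus $f_m$ is the identity for almost all $m\in Y$. For these $m$ we get $h(m)=k_{\pi(m)}\in S$, a contradiction. ∎

For Theorem E(1), apply the proposition to $S=\operatorname{ran}g\setminus\operatorname{ran}h$, and then with $g,h$ interchanged.

For Theorem E(2), note that the sets splitting a given infinite subset of $\omega$ form a comeager set. By (∗), the range of any strictly increasing sequence is split by some $S\in V$. Apply the proposition to the subsequences with values inside and outside $S$. ∎

## References

[AFT] V. Alekseev, I. Farah, A. Thom, *Ulam stability for classes of nuclear C\*-algebras*, arXiv:2606.03757.

[Ba] J. Baumgartner, *Sacks forcing and the total failure of Martin's axiom*, Topology Appl. 19 (1985).

[BBHU] I. Ben Yaacov, A. Berenstein, C. W. Henson, A. Usvyatsov, *Model theory for metric structures*, in LMS Lecture Note Series 350 (2008).

[BD1] W. Brian, A. Dow, *A parametrized ♢ for the Laver property and nontrivial automorphisms of $\mathcal P(\omega)/\mathrm{Fin}$*, arXiv:2601.19999.

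[BD2] W. Brian, A. Dow, *Nontrivial automorphisms of $\mathcal P(\omega)/\mathrm{Fin}$ in Cohen models*, arXiv:2603.07214.

[BJ] T. Bartoszyński, H. Judah, *Set Theory: On the Structure of the Real Line*, A K Peters, 1995.

[Bl] A. Blass, *Combinatorial cardinal characteristics of the continuum*, in Handbook of Set Theory, Springer, 2010.

[DFV1] B. De Bondt, I. Farah, A. Vignati, *Trivial isomorphisms between reduced products*, arXiv:2307.06731.

[DFV2] B. De Bondt, I. Farah, A. Vignati, *Saturation of reduced products*, arXiv:2401.12539.

[FS1] I. Farah, S. Shelah, *Rigidity of continuous quotients*, J. Inst. Math. Jussieu 15 (2016).

[FS2] I. Farah, S. Shelah, *Trivial automorphisms*, Israel J. Math. 201 (2014).

[Gh1] S. Ghasemi, *Reduced products of metric structures: a metric Feferman–Vaught theorem*, arXiv:1411.0794.

[Gh2] S. Ghasemi, *Isomorphisms of quotients of FDD-algebras*, Israel J. Math. 209 (2015).

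[Go] T. Goto, *Keisler's theorem and cardinal invariants*, arXiv:2109.04438.

[GS1] M. Golshani, S. Shelah, *The Keisler–Shelah isomorphism theorem and the continuum hypothesis*, arXiv:2108.03977.

[GS2] M. Golshani, S. Shelah, *The Keisler–Shelah isomorphism theorem and the continuum hypothesis II*, arXiv:2112.15468.

[Ha] P. Halmos, *Permutations of sequences and the Schröder–Bernstein theorem*, Proc. Amer. Math. Soc. 19 (1968).

[La] R. Laver, *Linear orders in $(\omega)^\omega$ under eventual dominance*, in Logic Colloquium '78, North-Holland, 1979.

[Mi] A. Miller, *Some properties of measure and category*, Trans. Amer. Math. Soc. 266 (1981).

[MV] P. McKenney, A. Vignati, *Forcing axioms and coronas of C\*-algebras*, arXiv:1806.09676.

[Sh] S. Shelah, *Vive la différence I: Nonisomorphism of ultrapowers of countable models*, arXiv:math/9201245.

[SS] S. Shelah, J. Steprāns, *Non-trivial automorphisms of $\mathcal P(\mathbb N)/[\mathbb N]^{<\aleph_0}$ from variants of small dominating number*, Eur. J. Math. 1 (2015); revised version, Eur. J. Math. 11 (2025), article 36.

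[Ve] B. Veličković, *OCA and automorphisms of $\mathcal P(\omega)/\mathrm{fin}$*, Topology Appl. 49 (1993).
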